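\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\NO}{\mathcal N(\mathcal O)}
\newcommand{\La}{\Lambda}
\newcommand{\Lloc}{\Lambda_{\mathrm{loc}}}
\newcommand{\Zrat}{Z^{\mathrm{rat}}}
\newcommand{\String}{\mathrm{String}}
\newcommand{\hair}{\mathrm{Hair}}
\newcommand{\sP}{\mathsf P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ring}{{\bigcirc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\con}{con}
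\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ld}{ld}
\newcommand{\Fact}[2]{\medskip\noindent\textbf{Fact #1.}\ \emph{#2}\par\nopagebreak\smallskip}

\begin{document}

\title{Slides, sweeps and the rational invariant of boundary links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boundary links, Kontsevich integral, Aarhus integral, Fenn--Rourke move}

\begin{abstract}
Garoufalidis and Kricker lifted the Kontsevich integral of a boundary link to an
invariant with values in trivalent graphs whose edges carry noncommutative
rational functions. We give a short proof of their theorem. Kirby invariance is
deduced from one identity on a single strand with no beads. Isotopy invariance
and independence of base points rest on one lemma: moving a mark along a strand
changes the integrand by a total derivative. The passage from $F$-links to
boundary links is an instance of the vertex invariance relation.
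\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rationality of the Kontsevich integral}

The Kontsevich integral $Z$ of a knot is an infinite series of unitrivalent
graphs. Sort them by the trivalent graph that remains when the legs are erased,
and record $n$ legs along an edge by $h^n$. Rozansky \cite{Ro} conjectured that
the resulting power series can be taken to be rational functions of $e^h$.
Kricker \cite{Kr} proved this by applying the Aarhus integral to a surgery link in
the complement of an unknot. For a boundary link with $g$ components, the same
method produces rational functions of noncommuting variables $t_j=e^{h_j}$. These
edge labels are called \emph{beads}.

A rational expression for $Z$ is not automatically an invariant. The $\hair$ map,
which expands beads back into legs, has a kernel \cite{P}. So independence of the
surgery link has to be proved before expanding.

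\subsection{The theorem of Garoufalidis and Kricker}

That independence is the content of the following result. Its terms are defined in
Sections \ref{sec.surgery}, \ref{sec.diagrams} and \ref{sec.compare}.

\begin{theorem}[{\cite[Theorem 14]{GK}}]\label{thm.main}
The surgery formula of Definition \ref{def.Zrat} is independent of all choices, and
defines an invariant
\[
\Zrat\colon \text{$F$-links}\longrightarrow \A^0(\Lloc)/\la\omega\ra
\]
with the following properties.
\begin{itemize}
\item[(a)] It is equivariant for the group $\String$, and so descends to an
invariant of boundary links with values in $\A^0(\Lloc)/\la\omega,\String\ra$.
\item[(b)] The Kontsevich integral of a boundary link is $Z=\hair^\nu\circ\Zrat$.
\item[(c)] It determines the Blanchfield pairing.
\end{itemize}
\end{theorem}

The purpose of this paper is to give a simpler proof.

\subsection{The steps of the proof}

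The argument of \cite{GK} handles changes of base point, handle slides, wrapping
moves and $\String$ moves separately. Each is translated into a relation among
group-like series, and each relation is then carried through the integral. We
replace this by three observations.

\Fact{1}{Blow-downs suffice, and a blow-down involves no beads.}
Handle slides of null-homotopic links are compositions of Fenn--Rourke moves. Such
a move takes place in a ball. There it is a cable of an identity on one strand,
which the ordinary Aarhus integral already satisfies. We therefore need no handle
slide formula with beads, no diagrammatic integration by parts, and no deformation
of degenerate covariance matrices.

\Fact{2}{Base points and spanning discs move in the same way.}
Both are marks on a bunch of parallel strands. Sliding a mark $\mu$ changes the
integrand by $e^{-\partial_\mu}-1$ applied to an auxiliary series, and this
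operator is divisible by $\partial_\mu$. For a base point, the integral of such a
term is zero. For a disc, it is a wrapping relation. We thus need neither the
group-like relations of \cite[Section 3]{GK} nor their comparison with the
infinitesimal ones in \cite[Appendix C]{GK}.

\Fact{3}{The $\String$ action is vertex invariance.}
Instead of dragging one component of the unlink through another, we sweep one
spanning disc over another. This changes the integrand by exactly the
corresponding automorphism of the free group.

\subsection{Earlier work}

The invariant and its target are those of \cite{Kr,GK}. Inserting beads in the
Kontsevich integral, and sweeping them across a tangle, go back to \cite{AMR,Kr}.
Conjugation by an exponential of hair appears in \cite{GK}, and our Lemma
\ref{lem.wick}(c) is a form of the Wheels Identity proved there. Lemma
\ref{lem.FR} is the argument of Fenn and Rourke \cite{FR}; Habiro \cite{Ha} uses it
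for null-homotopic links. Testing an invariant on Fenn--Rourke moves is familiar
from \cite{RT2}, and integrating first over surgery components that lie in a ball
is the method of \cite{BL}. Habiro and Massuyeau \cite{HM} use cabling to make the
Kontsevich integral in handlebodies functorial, and our slides are in that spirit.
The later extensions of $\Zrat$ in \cite{Mo,AM} concern knots. We know of no other
proof of Theorem \ref{thm.main} for boundary links.

We use no lemma from \cite{GK}. The results we quote are also inputs to that
paper: the surgery description of $F$-links (Theorem \ref{thm.surgery}), standard
properties of the ordinary Kontsevich integral (Section \ref{sub.Z}), and the
definition of $Z$ in a homology sphere (Theorem \ref{thm.aarhus}). We also use the
Reidemeister theorem for ribbon graphs and the classical facts on $\String$
recalled next.

\section{Surgery presentations of $F$-links}\label{sec.surgery}

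\subsection{$F$-links and blow-downs}

Let $F$ be the free group on $t_1,\dots,t_g$, and let $\La=\BZ[F]$, with the
involution $\bar f=f^{-1}$ for $f\in F$. For a matrix $A$ over $\La$, let $A^*$ be
its conjugate transpose and $A(1)$ its value at $t_1=\dots=t_g=1$. The \emph{Cohn
localization} $\La\to\Lloc$ is the universal ring homomorphism that inverts every
square matrix $A$ with $A(1)$ invertible over $\BZ$; see \cite{FV}.

An \emph{$F$-link} $(M,L,\phi)$ is an ordered oriented $g$-component link $L$ in an
oriented integral homology sphere $M$, with a homomorphism
$\phi\colon\pi_1(M\sm L)\to F$ sending some meridian of $L_j$ to $t_j$ for each
$j$. It is considered up to diffeomorphism and inner automorphisms of $F$. The
group $\String$ consists of the automorphisms of $F$ that send each $t_i$ to a
conjugate. It acts on $F$-links through $\phi$, and the orbits are the boundary
links. It is generated by the automorphisms $\alpha_{ij}$, $i\ne j$, which send
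$t_i$ to $t_j^{-1}t_it_j$ and fix the other generators \cite{CS,Ko}.

Fix an unlink $\cO\subset S^3$ bounding disjoint oriented discs
$\Sigma_1,\dots,\Sigma_g$. Reading $t_j^{\pm1}$ at each intersection with $\Sigma_j$
identifies $\pi_1(S^3\sm\cO)$ with $F$. Let $\NO$ be the set of framed links in
$S^3\sm\cO$ with null-homotopic components and with linking matrix invertible over
$\BZ$. Surgery on $C\in\NO$ turns $\cO$ into an $F$-link. Index the components of
$C$ by a set $X$, orient them, and lift them to the universal cover. The
\emph{equivariant linking matrix}
\[
W_{xy}=\sum_{f\in F}\lk(\widetilde C_x,f\widetilde C_y)\,f
\]
satisfies $W^*=W$, and $W(1)$ is the ordinary linking matrix.

\begin{theorem}[{\cite[Theorems 2 and 3]{GK2}, \cite[Theorem 3.1]{HW}}]
\label{thm.surgery}
{\rm(a)} Every $F$-link comes from some $C\in\NO$. Two links in $\NO$ give the same
$F$-link if and only if they are related by isotopies, handle slides and
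stabilizations.

{\rm(b)} The matrix $W$ presents the first homology of the $F$-cover of $M\sm L$,
and the Blanchfield pairing is given by $W^{-1}$ modulo $\La$.
\end{theorem}

\begin{remark}
Habiro and Widmer \cite{HW} corrected the relative Kirby theorem behind (a). The
diffeomorphism of surgered exteriors must be the identity on the boundary, and must
respect the classes of paths between boundary components as well as loops. This
can be arranged here. The discrepancy at the $j$th boundary torus commutes with its
meridian, so it is a power of that meridian, and a twist in a collar of the torus
removes it.
\end{remark}

Suppose a component $U$ of $C$ has framing $\ve=\pm1$ and bounds an embedded disc in
$S^3\sm\cO$. To \emph{blow down} $U$ is to delete it and give $-\ve$ full twists to
the framed strands that cross the disc. This move and its inverse preserve $\NO$.

\begin{lemma}\label{lem.FR}
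Two links in $\NO$ that give the same $F$-link are related by isotopies, blow-ups
and blow-downs.
\end{lemma}

\begin{proof}
Stabilizations are blow-ups. Let $C'$ be obtained from $C$ by a handle slide over a
component $K$. The slide is an isotopy in the manifold surgered along $K$. So if
$K$ can be blown down, then blowing it down in $C$ and in $C'$ gives isotopic links.

In general $K$ is null-homotopic, so changes of its self-crossings and of its
framing turn it into a component that can be blown down. Each change is made by
blowing up a small circle around two strands, or one strand, of $K$. Choose these
circles to enclose the parallel copy of $K$ too, and to avoid the band. Making the
same blow-ups on $C$ and $C'$ reduces us to the first case.
\end{proof}

\subsection{Tangle presentations and their moves}

A \emph{$q$-tangle} is a framed oriented tangle whose top and bottom words are
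parenthesized.

\begin{definition}
A \emph{presentation} $\sP$ is a framed oriented link written as a vertical stack
of $q$-tangles, with \emph{marks} at some of the interfaces. Each mark selects a
parenthesized subword $w$ of its interface. There are two kinds of marks.
\begin{itemize}
\item For each $j=1,\dots,g$ there is one \emph{belt}. It stands for a small
horizontal disc, cooriented upward, crossed by exactly the strands $w$.
\item For each component there is one \emph{cut}, for which $w$ is a single letter
on that component.
\end{itemize}
We say that $\sP$ presents $C\subset S^3\sm\cO$ if an orientation preserving
diffeomorphism of $S^3$ takes its discs to $\Sigma_1,\dots,\Sigma_g$ and its link to
$C$. We only consider links with null-homotopic components.
\end{definition}

\begin{lemma}\label{lem.moves}
Up to isotopy, every such link has a presentation. Presentations of links isotopic
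in $S^3\sm\cO$ are related by the following moves and their inverses.
\begin{itemize}
\item[(M1)] Replace an unmarked sub-$q$-tangle by an isotopic one, or exchange the
heights of two pieces (tangles or marks) that lie side by side.
\item[(M2)] Move a cut through a belt, or reverse the orientation of a component.
\item[(M3)] \emph{Sweep:} move a belt that surrounds exactly the bottom ends of an
unmarked sub-$q$-tangle to its top ends.
\item[(M4)] \emph{Slide:} move a mark from one end to the other of a strand $z$ of
an unmarked $q$-tangle $T$. In the case of a belt, $z$ has no local extrema and is
replaced by the parallel strands $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Moves (M1), (M2) and (M4) take a cut anywhere on its component, so we keep the cuts
away from all other moves. Make $C$ transverse to the discs. Choose an arc in
$\Sigma_j$ through the points of $C\cap\Sigma_j$, make the framing tangent to it,
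and thicken it to a coupon. This gives a ribbon graph, and a generic diagram of the
graph gives a presentation. Every presentation arises in this way.

By the Reidemeister theorem for ribbon graphs \cite{RT1}, \cite[Chapter I]{Tu}, two
diagrams of isotopic graphs differ by local moves away from the coupons, exchanges
of heights, and passages of a coupon through a crossing or a full twist of its
bunch of strands. With suitable parentheses these are (M1) and (M4). A change of
parentheses at the level of a belt is a slide through an associativity tangle if it
happens outside $w$. It is a sweep over such a tangle if it happens inside $w$.

Another choice of arc and framings inserts a framed braid below the belt and its
inverse above, which is a sweep. Finally, a generic isotopy of $C$ carries the arcs
along, except at finitely many tangencies with the discs. Each tangency is a sweep
over a cup or a cap.
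\end{proof}

\section{Diagrams with beads and their relations}\label{sec.diagrams}

\subsection{Diagrams}

Let $R$ be $\La$ or $\Lloc$. A \emph{diagram} is a unitrivalent graph with a cyclic
order at each trivalent vertex and a bead from $R$ on each oriented edge. Its
\emph{legs} (univalent vertices) are either colored or attached to a
\emph{skeleton} of oriented intervals. The edges of the skeleton carry beads from
$F$, with product $1$ along each interval.

Diagrams are linear in each bead, and reversing an edge replaces its bead $a$ by
$\bar a$. We impose AS, we impose IHX and STU when the central edge has bead $1$,
and we impose \emph{vertex invariance}:
\begin{itemize}
\item[(VI)] At a trivalent vertex or a vertex on the skeleton, the beads on the
three outgoing edges may all be multiplied on the left by the same $f\in F$.
\end{itemize}
We write $\A(\uparrow_X,R)$, $\A(\star_X,R)$ and $\A(R)$ for the resulting
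$\BQ$-vector spaces, with skeleton indexed by $X$, with legs colored by $X$, and
with no legs. They are completed by the number of vertices. If $R$ is omitted there
are no beads. Products and exponentials of diagrams without skeleton are taken
with respect to disjoint union.

Relation (VI) clears the skeleton of beads in exactly one way: the edge leaving a
point $p$ of the skeleton is multiplied by the product $f_p$ of the beads that
precede $p$. Hence the symmetrization map
$\chi\colon\A(\star_X,R)\to\A(\uparrow_X,R)$ is an isomorphism. Indeed, its usual
inverse $\sigma$ attaches bead-free forests to the legs and ignores the rest of
the diagram \cite{BN}.

The coproduct of a diagram distributes the components of its graph between two
factors in all ways. Gluing skeleta, cabling, $\chi$ and $\sigma$ preserve
group-like elements. A group-like element of $\A(\star_X,R)$ is the exponential of
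a series of connected diagrams.

\subsection{Hair and derivations}\label{sub.der}

A letter $h$ in the label of an edge denotes a \emph{hair}: a new vertex on that
edge, from which an $h$-colored leg grows to the left. Thus $ahb$ and $e^h$ make
sense as labels, also on the skeleton, and $\bar h=-h$ by AS. We write $\ring\, a$
for a circle with label $a$, every term of which must contain a hair. It is
invariant under cyclic permutation of labels. In this notation IHX and STU have a
common form:
\begin{itemize}
\item[(K)] Inserting $h$ next to a vertex, on each of its three outgoing edges in
turn, gives three diagrams with sum zero.
\end{itemize}

To each mark we attach an operator that adds one hair.

\emph{Belts.} Let $\eta_j$ be the derivation of $\La$ with
$\eta_j t_j=t_jh-ht_j$ and $\eta_jt_i=0$ for $i\neq j$. It commutes with the
involution. It extends uniquely to $\Lloc$: apply the universal property to the
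homomorphism $a\mapsto a+\eta_ja$ into the square-zero extension of $\Lloc$ by the
bimodule $\Lloc h\Lloc$. We let $\eta_j$ act on the beads of a diagram by the
Leibniz rule. This respects (VI). Indeed, if the three edges at a vertex start with
$t_j$, then the three terms containing $ht_j$ cancel by (K), and the three
containing $t_jh$ cancel by (VI) and (K). The other relations are clearly
respected.

\emph{Cuts.} For a color $x$, let $\eta_x$ be the sum, over all $x$-legs, of
inserting $h$ at the start of the edge that leaves the leg. Sum (K) over the
vertices of a bead-free skeleton interval $x$. This shows that $\chi$ turns
$\eta_x$ into the insertion of $h$ at the start of the interval, minus its
insertion at the end.

So write $\tau$ for the bead $t_j$ if the mark $\mu$ is the belt $j$, and for the
gap between the end and the start of the interval if $\mu$ is the cut $x$. In both
cases $\eta_\mu$ commutes with $\chi$, ignores existing hairs, and replaces $\tau$
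by $\tau h-h\tau$. Therefore
\begin{equation}\label{eq.conj}
e^{-\eta_\mu}(\tau)=e^h\,\tau\, e^{-h}.
\end{equation}

Let $*$ be an auxiliary color, and let $\con$ be the sum of all ways of gluing all
the $h$-legs bijectively to all the $*$-legs. Let $\partial_\mu$ be the operator
that applies $\eta_\mu$ and then glues the new hair to one $*$-leg, in all ways. It
preserves the number of vertices.

The \emph{link relations} for a color $x$ are $\partial_xD=0$, where $D$ has
exactly one $*$-leg. The quotient of $\A(\star_H)$ by the link relations for all
colors in $H$ is written $\A(\circledast_H)$. Symmetrization identifies it with the
space of diagrams on $|H|$ circles \cite[Part II]{A}.

\subsection{The wrapping relation}

Let $\B$ be the set of Hermitian matrices $W$ over $\La$ with $W(1)$ invertible over
$\BZ$, modulo $W\sim W\oplus(\pm1)$ and $W\sim EWE^*$. Here $E$ is elementary, or
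diagonal with entries in $\pm F$. For a series $D$ with exactly one leg, colored
$*$, put
\begin{equation}\label{eq.wrap}
\omega_{j,W}(D)=\con\Big(\eta_jD-\tfrac12\,D\sqcup\ring\tr(W^{-1}\eta_jW)\Big).
\end{equation}
These \emph{wrapping relations} span a subspace $\R_W\subset\A(\Lloc)$. The
function $A\mapsto\ring\tr(A^{-1}\eta_jA)$ is additive for products and block sums,
and vanishes on elementary matrices and on $\pm t_i$. So $\R_W$ depends only on the
class $[W]\in\B$.

Set $\A^0(\Lloc)=\B\times\A(\Lloc)$. The target $\A^0(\Lloc)/\la\omega\ra$ is the
set of pairs $([W],v)$ with $v\in\A(\Lloc)/\R_W$. (In \cite{GK} the matrix is also
regarded over $\Lloc$; keeping it over $\La$ loses nothing.)

\section{The integrand of a presentation}

\subsection{The ordinary Kontsevich integral}\label{sub.Z}

We use the following properties of $Z$, in the normalization where the unknot has
value $\nu$. We write $\nu(h)$ for $\sigma(\nu)$ with legs colored $h$.
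\begin{itemize}
\item[(Z1)] $Z$ is an isotopy invariant of $q$-tangles, compatible with stacking
and juxtaposition, and has group-like values. In the blackboard framing, its
one-chord part has a chord with coefficient $\pm\frac12$ at each crossing
\cite{LM1}.
\item[(Z2)] Reversing a strand multiplies each leg on it by $-1$. Replacing a
strand without local extrema by parallel strands $w$ acts on $Z$ by the operation
$\Delta_w$, which replaces each leg on the strand by the sum of its lifts
\cite{LM1,LM2}.
\item[(Z3)] For a strand encircled by a $0$-framed positive meridian colored $h$,
the value of $\sigma_hZ$ is $\nu(h)$ times the strand labeled $e^h$, modulo link
relations for $h$ \cite{BLT}.
\end{itemize}

\subsection{The definition}

\begin{definition}
Given a presentation $\sP$, stack the Kontsevich integrals of its $q$-tangles. At
the belt $j$, put the bead $t_j$, read upward, on every strand of $w$. Break the
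skeleton at the cuts, and insert one copy of $\nu$ in each component. The result
lies in $\A(\uparrow_X,\La)$, because the components are null-homotopic. Its image
under $\sigma$ is the \emph{integrand} $I(\sP)\in\A(\star_X,\La)$.
\end{definition}

By (K) and (VI), it does not matter where on a component $\nu$ is inserted.

A \emph{strut} is a component with one edge and two legs. For a Hermitian matrix
$W$ indexed by $X$, let
\[
q_W=\tfrac12\sum_{x,y\in X}\big(\text{strut from $x$ to $y$ with label }W_{xy}\big).
\]
A \emph{Gaussian of covariance $W$} is a series $e^{q_W}P$ in which $P$ has no strut
with both ends in $X$. Legs of other colors are allowed. The integrand is
group-like, so it is a Gaussian, with a unique covariance $W(\sP)$ over $\BQ[F]$.

For $E\in GL_X(\La)$, the \emph{substitution} $E_*$ replaces each $x$-leg with
outgoing bead $a$ by the sum over $y$ of $y$-legs with outgoing bead $E_{yx}a$. Thus
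$E_*q_W=q_{EWE^*}$.

Move (M1) does not change $I(\sP)$, by (Z1). Move (M2) changes it by a substitution
with $E$ diagonal, having one entry $t_j^{\pm1}$ or $-1$ and the others $1$. We now
treat the other two moves.

\subsection{Sweeps and slides}

We allow a sweep to pass over other belts, as this will give the $\String$ action.

\begin{lemma}\label{lem.sweep}
Suppose $\sP$ contains a \emph{box}: a sub-$q$-tangle with no cuts, which may
contain some belts $i\in J$. Suppose a belt $j\notin J$ surrounds exactly its bottom
ends, and let $\sP'$ be the result of moving that belt to the top ends. Then
$I(\sP')=\alpha I(\sP)$, where $\alpha=\prod_{i\in J}\alpha_{ij}$ acts on the beads.
In particular, {\rm(M3)} does not change the integrand.
\end{lemma}

\begin{proof}
Work before applying $\sigma$, so that only skeleton edges leave the box. In
$\alpha I(\sP)$, apply (VI) with $f=t_j$ at every vertex in the box. The effect is to
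insert $t_j^{-1}$ on entering the box and $t_j$ on leaving it, and to replace each
bead $a$ inside by $t_jat_j^{-1}$. This cancels the beads $t_j$ at the bottom,
creates them at the top, and turns $t_j^{-1}t_it_j$ back into $t_i$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem.slide}
If $\sP'$ is obtained from $\sP$ by sliding a mark $\mu$, then
\[
I(\sP')-I(\sP)=\partial_\mu f,
\]
where $f$ is a Gaussian of covariance $W(\sP)$ with exactly one $*$-leg. Moreover
$W(\sP')=W(\sP)$.
\end{lemma}

\begin{proof}
Let $T$ and $z$ be as in (M4), and put $Q=\sigma_zZ(T)$. We recover $Z(T)=\chi_zQ$
by labeling the strand $z$ with $e^h$ and gluing the hairs bijectively to the
$z$-legs of $Q$ in all ways. By (Z2), the cabled tangle has the same description,
with $e^h$ on every strand of $w$.

Read along $z$ in the direction of the slide. In $\sP$ each strand of $w$ then
carries $\tau e^h$. In $\sP'$ it carries $e^h\tau$, which by \eqref{eq.conj} equals
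$e^{-\eta_\mu}(\tau e^h)$. There are no other occurrences of $\tau$. Hence
$I(\sP')$ is obtained from the expression for $I(\sP)$ by applying $e^{-\eta_\mu}$
before the hairs are glued to $Q$.

Define $s$ in the same way as $I(\sP)$, but with $Q(z+*)$ in place of $Q(z)$. That
is, each $z$-leg of $Q$ may also be left unglued and recolored $*$. Let $s_n$ be
the part of $s$ with $n$ legs colored $*$. Then $s_0=I(\sP)$. The operator
$\eta_\mu^n$ creates $n$ new hairs. Gluing the old hairs first and the new ones
afterwards gives
\begin{equation}\label{eq.slide}
I(\sP')=\sum_{n\ge0}\frac{(-1)^n}{n!}\,\partial_\mu^{\,n}s_n
=I(\sP)+\partial_\mu f,
\qquad
f=\sum_{n\ge1}\frac{(-1)^n}{n!}\,\partial_\mu^{\,n-1}s_n .
\end{equation}
The sums converge, since $s_n$ has at least $n$ vertices and $\partial_\mu$ preserves
their number.

The series $s$ is group-like, because $Q(z+*)$ is. Its struts with both ends in $X$
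are those of $s_0$. So every $s_n$ is a Gaussian of covariance $W=W(\sP)$. Such
Gaussians are preserved by $\partial_\mu$, since
\begin{equation}\label{eq.leibniz}
\eta_\mu(e^{q_W}P)=e^{q_W}\big((\eta_\mu q_W)P+\eta_\mu P\big)
\end{equation}
and the component that receives the hair has a trivalent vertex. Both claims
follow.
\end{proof}

\subsection{The covariance}

Fix a lift of $S^3\sm\bigcup\Sigma_j$ to the universal cover, and lift each component
of $C$ so that its cut lies there.

\begin{lemma}\label{lem.cov}
$W(\sP)$ is the equivariant linking matrix of these lifts.
\end{lemma}

\begin{proof}
Moves (M1), (M3) and (M4) change neither matrix, and (M2) changes both by the same
diagonal congruence. Now switch a negative crossing between points $p\in C_x$ and
$p'\in C_y$ to a positive one. By (Z1), this adds $f_pf_{p'}^{-1}$ to $W(\sP)_{xy}$
and its inverse to $W(\sP)_{yx}$. It does the same to the linking matrix, since $p$
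and $p'$ lift to the sheets $f_p$ and $f_{p'}$. The components are null-homotopic,
so isotopies and crossing changes take $C$ to a framed unlink in a ball that misses
the discs. There both matrices are the diagonal matrix of framings.
\end{proof}

\section{Gaussian integration with beads}

\subsection{Three rules of integration}

Let $W$ be Hermitian over $\La$, with $W(1)$ invertible over $\BZ$. For a Gaussian of
covariance $W$, define
\[
\int dX\; e^{q_W}P=\la P\ra_W .
\]
Here $\la P\ra_W$ is the sum of all ways of joining the $X$-legs of $P$ in pairs. An
edge arriving at an $x$-leg with label $a$ and an edge leaving a $y$-leg with label
$b$ become one edge with label $-a(W^{-1})_{xy}b$. We call $-W^{-1}$ the
\emph{propagator}. Other legs, and any skeleton, are left alone. The sum converges
because a diagram of $P$ with $n$ vertices other than $X$-legs has at most $3n$
$X$-legs. Without beads, this is the Aarhus integral \cite{A}.

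\begin{lemma}\label{lem.wick}
Let $f=e^{q_W}P$ be a Gaussian.
\begin{itemize}
\item[(a)] $\int dX\,E_*f=\int dX\,f$ for every $E\in GL_X(\La)$.
\item[(b)] Let $X=\{u\}\sqcup X'$ and $W_{uu}=\ve=\pm1$. Then $\int du\,f$ is a
Gaussian in $X'$, of some covariance $S$, and $\int dX'\int du\,f=\int dX\,f$.
Moreover $\ve\oplus S=EWE^*$ with $E$ a product of elementary matrices.
\item[(c)] Let $V$ be a Hermitian matrix of labels, all of whose terms contain a
hair. Then, expanding in powers of $V$,
\[
\la e^{q_V}P\ra_W=\exp\Big(-\tfrac12\ring\tr\log(1+W^{-1}V)\Big)\,\la P\ra_{W+V}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) This is the identity $E^*(EWE^*)^{-1}E=W^{-1}$.

(b) Write
\[
W=\begin{pmatrix}\ve&b^*\\ b&A\end{pmatrix},\qquad
E=\begin{pmatrix}1&0\\-\ve b&1\end{pmatrix},\qquad S=A-\ve bb^*,
\]
so that $EWE^*=\ve\oplus S$. In $\int du\,f$, the struts between $u$ and $X'$ are
joined either to each other or to $u$-legs of $P$. The first option changes
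$e^{q_A}$ to $e^{q_S}$, and the second changes $P$ to $E_*P$. So
$\int du\,f=e^{q_S}\la E_*P\ra_\ve$, where the bracket joins the remaining $u$-legs.
Its integral over $X'$ is $\la E_*P\ra_{\ve\oplus S}$, which is $\int dX\,f$ by (a).

(c) A pairing arranges the copies of $q_V$ into cycles and into chains that connect
two legs of $P$. Given $m$ numbered copies, there are $2^mm!$ ways to form a chain
between two given legs, and $2^{m-1}(m-1)!$ ways to form a cycle. Each arrangement
has weight $1/(2^mm!)$. So the chains replace the propagator by
\[
\sum_{m\ge0}(-W^{-1}V)^m(-W^{-1})=-(W+V)^{-1},
\]
and the cycles contribute the exponential of
$\sum_{m\ge1}\frac1{2m}\ring\tr(-W^{-1}V)^m$.
\end{proof}

\subsection{The integral of a total derivative}

\begin{lemma}\label{lem.derivative}
Let $f$ be a Gaussian of covariance $W$ with exactly one $*$-leg. Then, for $x\in X$
and $1\le j\le g$,
\[
\int dX\,\partial_xf=0,\qquad
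\int dX\,\partial_jf=\omega_{j,W}\Big(\int dX\,f\Big).
\]
\end{lemma}

\begin{proof}
Since $\con$ commutes with integration, we compute $\int dX\,\eta_\mu f$. Write
$f=e^{q_W}P$ and $\eta_\mu q_W=q_V$. By \eqref{eq.leibniz} and the part of Lemma
\ref{lem.wick}(c) that is linear in $V$,
\[
\int dX\,\eta_\mu f
=-\tfrac12\ring\tr(W^{-1}V)\,\la P\ra_W+\la P\ra_W'+\la\eta_\mu P\ra_W .
\]
Here $\la P\ra'_W$ is the sum of all ways of replacing one propagator in
$\la P\ra_W$ by $W^{-1}VW^{-1}$.

For $\mu=j$ we have $V=\eta_jW$ and $W^{-1}VW^{-1}=\eta_j(-W^{-1})$. So the last two
terms add up to $\eta_j\la P\ra_W$, and we obtain \eqref{eq.wrap}.

For $\mu=x$ we have $V=\xi W-W\xi$, where $\xi$ is the matrix whose only nonzero
entry is $\xi_{xx}=h$. The trace term vanishes by cyclicity. The second term
replaces one propagator by $W^{-1}\xi-\xi W^{-1}$. The third replaces one by
$\xi W^{-1}-W^{-1}\xi$. They cancel.
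\end{proof}

\subsection{The invariant of $F$-links}

We recall how $Z$ is defined in a homology sphere. Let $C\cup L\subset S^3$ be a
framed link. Suppose the linking matrix of $C$ is invertible over $\BZ$, with $n_+$
positive and $n_-$ negative eigenvalues. Let $\check Z(C\cup L)$ be its Kontsevich
integral, with each component of $C$ cut at a point and given an extra copy of
$\nu$. Let $c_\pm$ be the integral of $\sigma\check Z$ for the $\pm1$-framed unknot.
These are bead-free series with no legs and with constant term $1$.

\begin{theorem}[{\cite{A}, \cite[Proposition 2.2]{BL}, \cite[Section 3]{CHM}}]
\label{thm.aarhus}
The series
\[
Z(M,L)=c_+^{-n_+}c_-^{-n_-}\int dX\,\sigma_X\check Z(C\cup L)
\]
depends only on the framed link $L$ in the manifold $M$ obtained by surgery on $C$.
\end{theorem}

\begin{definition}\label{def.Zrat}
For a presentation $\sP$ of $C\in\NO$, with $W=W(\sP)$, put
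\[
\Zrat(\sP)=\Big([W],\ c_+^{-n_+}c_-^{-n_-}\int dX\,I(\sP)\Big)
\in\A^0(\Lloc)/\la\omega\ra .
\]
\end{definition}

This makes sense by Lemma \ref{lem.cov}. Multiplication by $c_\pm^{-1}$ preserves
$\R_W$, since these series have no beads.

\begin{proposition}\label{prop.invariance}
$\Zrat(\sP)$ depends only on the $F$-link obtained by surgery on $C$.
\end{proposition}

\begin{proof}
We first check the moves of Lemma \ref{lem.moves}. Moves (M1) and (M3) do not change
the integrand. Move (M2) is covered by Lemma \ref{lem.wick}(a). By Lemmas
\ref{lem.slide} and \ref{lem.derivative}, move (M4) changes the integral by zero or
by an element of $\R_W$. So $\Zrat$ depends only on the isotopy class of $C$. By
Lemma \ref{lem.FR}, it remains to check a blow-down.

Let $H_w$ be the tangle of vertical strands $w$ encircled by an $\ve$-framed unknot
$U$, which is cut at a point and colored $u$. Let $T_w$ consist of $-\ve$ full
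twists of $w$. We claim that
\begin{equation}\label{eq.local}
\int du\,\sigma_u\check Z(H_w)=c_\ve\,Z(T_w).
\end{equation}
Suppose first that $w$ is one strand. Closing the strand multiplies both sides by
the invertible element $\nu$, and closure identifies bead-free diagrams on one
interval with those on one circle \cite{BN}. The closed identity is Theorem
\ref{thm.aarhus} for the Hopf link, since surgery on an $\ve$-framed meridian changes
the framing of an unknot by $-\ve$. For general $w$, apply $\Delta_w$ and (Z2).

Now let $U\subset C$ be a component that can be blown down. Shrink its disc into a
ball that misses the $\Sigma_j$. Then $C$ has a presentation $\sP$ containing $H_w$,
with no mark in $H_w$ other than the cut of $U$. Replacing $H_w$ by $T_w$ gives a
presentation $\sP'$ of the blown-down link. The operations that build the integrand
from $\sigma_u\check Z(H_w)$ act only on the other strands, and create no strut with
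both ends colored $u$. So they commute with $\int du$, and \eqref{eq.local} gives
\[
\int du\,I(\sP)=c_\ve\,I(\sP').
\]
By Lemma \ref{lem.wick}(b), $\int dX\,I(\sP)=c_\ve\int dX'\,I(\sP')$, and $W(\sP)$ is
congruent to $\ve\oplus W(\sP')$ by elementary matrices. Thus the class in $\B$ is
unchanged and $n_\ve$ drops by one. Hence $\Zrat(\sP)=\Zrat(\sP')$.
\end{proof}

\section{The $\String$ action}

By the universal property, $\String$ acts on $\Lloc$. It therefore acts on
$\A^0(\Lloc)$ through beads and matrix entries, and this action commutes with
integration.

\begin{proposition}\label{prop.string}
The action descends to $\A^0(\Lloc)/\la\omega\ra$, and
$\Zrat(M,L,\alpha\circ\phi)=\alpha\,\Zrat(M,L,\phi)$ for all $\alpha\in\String$.
\end{proposition}

\begin{proof}
Write $\alpha t_i=a_i^{-1}t_ia_i$, and let $\alpha$ fix $h$. Then
\[
\eta_k(\alpha t_i)=\big[\alpha t_i,\ a_i^{-1}\eta_k(a_i)+\delta_{ik}\,a_i^{-1}ha_i\big].
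\]
The second entry of the commutator is an integer combination of conjugates
$f^{-1}hf$ with $f\in F$. So $\alpha^{-1}\eta_k\alpha$ is a combination of the
$\eta_i$, each with $h$ replaced by such a conjugate. By (VI), $f^{-1}hf$ is a hair
carrying a bead, and in \eqref{eq.wrap} that bead can be moved to the $*$-leg of
$D$. Hence $\alpha^{-1}\R_{\alpha W}\subset\R_W$ for all $\alpha$ and $W$, which
proves the first claim.

For the second, it is enough to take $\alpha=\alpha_{ij}$. Isotope the ribbon graph
so that the belt $i$ lies just above and to the right of the belt $j$, and bend the
strands below the belt $i$ round so that they run upward. We obtain a presentation
$\sP$ with a box whose bottom ends are exactly the strands of the belt $j$, and whose
only mark is the belt $i$. Sweep the belt $j$ over this box to get $\sP'$.

The link $\cO\cup C$ is unchanged, and the old and new $j$th discs together bound the
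box. The word that a loop reads from the discs changes by $\alpha_{ij}$, by the
computation in Lemma \ref{lem.sweep}. So $\sP'$ presents
$(M,L,\alpha_{ij}\circ\phi)$. That lemma also gives $I(\sP')=\alpha_{ij}I(\sP)$, and
we integrate this equality.
\end{proof}

\section{Recovering $Z$ from $\Zrat$}\label{sec.compare}

\subsection{From beads to hair}

Let $H=\{h_1,\dots,h_g\}$. The substitution $t_j\mapsto e^{h_j}$ extends to a
homomorphism $\Lloc\to\BQ\la\!\la h_1,\dots,h_g\ra\!\ra$. Applying it to all beads
defines the map $\hair$, which respects (VI) by the exponential of (K). For a matrix
$A$ with $A(1)$ invertible, put
\[
\ld A=\ring\tr\log\big(A(1)^{-1}\hair(A)\big).
\]
Then define\footnote{The series printed for the logarithm in \cite[Section 7.1]{GK}
has the opposite sign. The computation in Appendix B there gives the sign used
here.}
\[
\hair^\nu(W,v)=e^{-\frac12\ld W}\,\hair(v)\,\nu(h_1)\cdots\nu(h_g)
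\in\A(\circledast_H).
\]

\begin{lemma}\label{lem.hair}
$\hair^\nu$ is well defined on $\A^0(\Lloc)/\la\omega,\String\ra$.
\end{lemma}

\begin{proof}
The function $\ld$ is additive for block sums and, by the
Baker--Campbell--Hausdorff formula, for products. It vanishes on elementary matrices,
and on $\pm t_i$ by AS. So $\ld W$ depends only on $[W]$.

By (K), the operator $\eta_{h_j}$ acts on labels as the derivation
$h_j\mapsto h_jh-hh_j$, and it kills every $\nu(h_i)$. This derivation sends
$e^{h_j}$ to $e^{h_j}h-he^{h_j}$. Hence $\eta_{h_j}\circ\hair=\hair\circ\eta_j$, and
$\eta_{h_j}\ld W$ is the image under $\hair$ of $\ring\tr(W^{-1}\eta_jW)$. Thus
\[
\hair^\nu\big(W,\omega_{j,W}(D)\big)=\partial_{h_j}\hair^\nu(W,D),
\]
which is a link relation.

Finally, let $N$ be $\eta_{h_i}$ followed by recoloring the new hair $h_j$, where
$j\neq i$. Then $e^N$ is the substitution $h_i\mapsto e^{-h_j}h_ie^{h_j}$, so
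$\hair^\nu\circ\alpha_{ij}=e^N\circ\hair^\nu$. For any $D$, the element $ND$ is
$\partial_{h_i}$ applied to the product of $D$ with a strut from $*$ to $h_j$. So the
image of $e^N-1$ consists of link relations.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

The invariant exists by Theorem \ref{thm.surgery}(a) and Proposition
\ref{prop.invariance}. Part (a) is Proposition \ref{prop.string}. Part (c) follows
from Lemma \ref{lem.cov} and Theorem \ref{thm.surgery}(b), since the pairing defined
by $W^{-1}$ on the cokernel of $W$ depends only on $[W]$.

For (b), take a presentation $\sP$ and write $I(\sP)=e^{q_W}P$. Replace each belt by
the $0$-framed circle that bounds its disc. This gives a $q$-tangle decomposition of
$C\cup\cO$. By (Z3) and (Z2), the $j$th circle contributes $\nu(h_j)$, together with
the label $e^{h_j}$ on each strand that it surrounds. So, modulo link relations for
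$H$,
\[
\sigma\check Z(C\cup\cO)=\nu(h_1)\cdots\nu(h_g)\,\hair(I(\sP))
=\nu(h_1)\cdots\nu(h_g)\;e^{q_{W(1)}}e^{q_V}\hair(P),
\]
where $V=\hair(W)-W(1)$. Integration over $X$ commutes with placing the $H$-legs on
circles, so we may integrate this formula. By Lemma \ref{lem.wick}(c),
\[
\la e^{q_V}\hair(P)\ra_{W(1)}=e^{-\frac12\ld W}\la\hair(P)\ra_{\hair(W)}
=e^{-\frac12\ld W}\,\hair\big(\la P\ra_W\big).
\]
Multiply by $c_+^{-n_+}c_-^{-n_-}\nu(h_1)\cdots\nu(h_g)$. The left side becomes
$Z(M,L)$, for $L$ with the zero framing, and the right side becomes
$\hair^\nu(\Zrat(\sP))$. Lemma \ref{lem.hair} completes the proof. \qed

\subsection{Comments on the proof}

\begin{remark}
The sliced crossed diagrams of \cite{GK} are particular presentations, and on them
Definition \ref{def.Zrat} is the formula given there. So we have constructed the same
invariant. In particular, the universal property \cite[Theorem 15]{GK}, a separate
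result that we do not reprove, is a statement about it.
\end{remark}

\begin{remark}
The group-like refinement in \cite{GK} comes out of the same argument. For a belt,
the first equality in \eqref{eq.slide} reads $I(\sP')=\con(\varphi s)$, where
$\varphi=e^{-\eta_j}$ conjugates $t_j$ by $e^h$. Lemma \ref{lem.wick}(c), with
$V=\varphi W-W$, gives
\[
\int dX\,I(\sP')=\con\Big(e^{-\frac12\ring\tr\log(W^{-1}\varphi W)}\,
\varphi\!\int dX\,s\Big).
\]
Up to changing the signs of $h$ and $*$, this is the group-like wrapping move of
\cite[Section 3.6]{GK}, applied to $\int dX\,s$. Every other move in Proposition
\ref{prop.invariance} preserves the normalized integral exactly.
\end{remark}

\end{document}
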